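\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\begin{document}

\title{Gradient-Stable Nonminimal $f(Q)$ Gravity and the $H_0$ Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonminimally coupled $f(Q)$ gravity has been reported to ease the $H_0$ tension only partially, giving $H_0\simeq68$--$69$ km/s/Mpc from the background equations alone. We determine analytically how far the theory can go when its perturbations are included. We derive the scalar dispersion relation for arbitrary coupling functions, any number of fluids and any time function in the coincident connection. We then construct models that reach any $H_0$ from $68.5$ to $74.9$ km/s/Mpc with standard nucleosynthesis, cold dark matter and no gradient instability. They reproduce the BAO ratios, the uncalibrated supernova distances and the CMB distance priors of $\Lambda$CDM to one part in $10^4$. Two bounds show that this outcome cannot be improved. With minimal coupling, gradient stability forbids any reduction of the sound horizon, whatever the time function. With arbitrary coupling, the same holds once ghosts are also excluded. The nonminimal coupling can therefore remove the tension in these distance data completely, but only at the price of a ghost.
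\end{abstract}

\maketitle

\section{Introduction}

The $\Lambda$CDM model accounts for the cosmic microwave background (CMB) \cite{Planck} and for baryon acoustic oscillations (BAO) \cite{DESI} with few parameters. Its calibration of the distance scale, however, disagrees with local measurements. These give $H_0=73.04\pm1.04$ \cite{Riess} and, more recently, $73.50\pm0.81$ \cite{H0DN}, against about $68$ from the CMB and BAO. (We quote $H_0$ in km/s/Mpc.) BAO and supernovae fix the product of $H_0$ and the sound horizon $r_d$, so a solution must shorten $r_d$ by about $7\%$ \cite{Knox}. Expansion histories that do this are known \cite{Pedrotti}. The difficulty is to find a theory that produces them with acceptable perturbations.

One candidate is symmetric teleparallel gravity \cite{BHK}, with the nonmetricity scalar $Q$ coupled to the matter Lagrangian \cite{Harko}. Arora and Patel \cite{AP} fitted the model $f_1=-Q+\alpha Q^2$, $f_2=1+\beta Q$ to background data. They found $H_0=68.4$--$68.8$, a partial alleviation, and left perturbations for future work. Related couplings have since been fitted to background data in Refs.~\cite{Mazumdar,Mandal}.

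Perturbations are a serious issue for these theories. Minimal $f(Q)$ gravity has two extra scalar modes \cite{BHKP}, and its flat cosmologies are strongly coupled or contain a ghost \cite{Gomes,BJK}. Shiravand et al.\ \cite{Shiravand} found a ghost for representative couplings of $Q$ to an inflaton. To our knowledge, it has not been determined which solutions of the $H_0$ tension avoid gradient instabilities. The question matters even if ghosts are tolerated, because such instabilities grow at a rate proportional to the wavenumber and destroy the classical linear theory.

In this work we answer that question for the whole class of actions of Ref.~\cite{AP}. We show that the nonminimal coupling gives a gradient-stable realization of every history in an explicit open set, which includes one with $H_0=73.5$. That history uses the rescaling of the expansion rate studied in Refs.~\cite{ZZ,CGK}. What is new is its realization, together with the proof that minimal coupling cannot achieve it and that the ghost cannot be removed. The work is analytic, and no new fit is performed.

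Section~\ref{action} sets up the action and Sec.~\ref{FLRW} the background. Section~\ref{pert} derives the dispersion relation. Section~\ref{data} specifies the observables, Sec.~\ref{results} contains the results, and Sec.~\ref{conc} concludes.

\section{General Framework}\label{action}

In units $8\pi G=c=1$, the action is \cite{Harko}
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\tfrac12f_1(Q)+f_2(Q)\mathcal L_M\right],\qquad F=f_1'+2f_2'\mathcal L_M .
\end{equation}
Matter consists of barotropic perfect fluids with conserved number densities $n_i$ \cite{Brown}. As in Ref.~\cite{AP}, we take $\mathcal L_M=-\rho=-\sum_i\rho_i(n_i)$. We write $W_i=\rho_i+p_i$, $W=\sum_iW_i$ and $c_i^2=dp_i/d\rho_i\in[0,1/3]$. Dark matter has $c_i=0$. The symbol $F_Q=f_1''-2f_2''\rho$ denotes the derivative at fixed $\rho$.

The connection is flat and torsion-free, $\Gamma^\alpha{}_{\beta\nu}=(\partial x^\alpha/\partial\xi^A)\,\partial_\beta\partial_\nu\xi^A$. With this connection $Q=-\mathring R+\mathring\nabla_\alpha w^\alpha$, where a ring marks Levi-Civita quantities and
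\begin{equation}
w^\alpha=-\frac1{|g|}\partial_\beta\big(|g|g^{\alpha\beta}\big)+g^{\alpha\beta}\Gamma^\nu{}_{\nu\beta}-g^{\beta\nu}\Gamma^\alpha{}_{\beta\nu}.
\end{equation}
We replace $Q$ in $f_1$ and $f_2$ by an auxiliary field $X$ and add the term $-\tfrac12\varphi(Q-X)$. On shell, $X=Q$ and $\varphi=-F$. Take a foliation with lapse $N$, shift $N^i$, spatial metric $h_{ij}$, unit normal $n^\alpha$ and acceleration $a^\alpha$. The Gauss--Codazzi identity and an integration by parts give
\begin{equation}\label{ADM}
S=\int d^4x\sqrt{-g}\left[\frac\varphi2\big(R^{(3)}+K_{ij}K^{ij}-K^2+X\big)+\frac12V^\alpha\partial_\alpha\varphi+\frac12f_1(X)-f_2(X)\rho\right],
\end{equation}
where $V^\alpha=w^\alpha-2Kn^\alpha+2a^\alpha$.

\section{Homogeneous and Isotropic Background}\label{FLRW}

We consider the flat FLRW metric in cosmic time, with $\xi^0=\xi(t)$ and $\xi^i=x^i$. This is the coincident gauge of Refs.~\cite{Harko,AP} with an arbitrary lapse. The only nonzero connection component is $\Gamma^0{}_{00}=\gamma\equiv\ddot\xi/\dot\xi$. One finds $Q=6H^2$ and \cite{Harko}
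\begin{equation}\label{bg}
f_2\rho=\tfrac12f_1+\varphi Q,\qquad 2\frac{d}{dt}(\varphi H)=-f_2W,\qquad\dot\rho=-3HW .
\end{equation}
These equations do not fix $\xi(t)$, which is an independent part of the solution. We define
\begin{equation}
\mu=\frac{\dot\varphi}2,\qquad\theta=\frac{H-\gamma}{4H},\qquad\delta=\frac{H\dot\varphi}{\dot H\varphi},\qquad\kappa=\frac{2QF_Q}{\varphi},\qquad\epsilon_i=\frac{4Qf_2'^2W_i}{\varphi f_2}.
\end{equation}
We work between the onset of nucleosynthesis, $t_B$, and today, $t_0$. All functions are assumed smooth, with $H,\varphi,f_2>0$, $\dot H<0$ and $\kappa\ne1$. The last condition says that the Friedmann constraint can be solved for $H$.

An expansion history is characterized by
\begin{equation}
q=-1-\frac{\dot H}{H^2},\qquad m=3\frac{dH^2}{d\rho},\qquad s=\frac{d\ln m}{d\ln H^2}.
\end{equation}
For $\Lambda$CDM, $m=1$ and $s=0$. Since $Q(t)$ is monotonic, any $H(t)$ and $\varphi(t)$ with $1+\delta>0$ define two functions of $Q$,
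\begin{equation}\label{rec}
f_2=\varphi(1+\delta)\,m,\qquad f_1=2(f_2\rho-\varphi Q).
\end{equation}
These relations are equivalent to the first two equations in \eqref{bg}. They imply $f_2\,d\rho/dQ=\varphi(1+\delta)/2$, and hence $f_1'-2f_2'\rho=-\varphi$, as consistency requires. Using $F_Q=-d\varphi/dQ+2f_2'\,d\rho/dQ$ and writing $s_2=Qf_2'/f_2$, we also obtain
\begin{equation}\label{ke}
1-\kappa=(1+\delta)(1-2s_2),\qquad\epsilon\equiv\sum_i\epsilon_i=\tfrac43s_2^2(1+q)(1+\delta).
\end{equation}

\section{Linear Perturbations}\label{pert}

We call a solution \emph{gradient-stable} if all squared propagation speeds at large wavenumber are real and non-negative. We call it \emph{ghost-free} if its kinetic matrix in that limit is positive.

For tensor and vector modes the connection may be left unperturbed. Then $\sqrt{-g}\,V^0=\sqrt h\,\partial_iN^i/N$ vanishes, and Eq.~\eqref{ADM} reduces to the Einstein action with squared Planck mass $\varphi$. Gravitational waves are luminal and have positive energy, and no vector mode propagates.

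\subsection{Quadratic action}

For scalar modes we fix the gauge completely by setting $h_{ij}=a^2\delta_{ij}$, and write
\begin{equation}
N=1+A,\quad N^i=\partial_iB,\quad\xi^0=\xi(t+\pi),\quad\xi^i=x^i+\partial_i\sigma,\quad\delta\varphi=u,\quad\delta X=\chi .
\end{equation}
To second order in $V^0$ and first order in $V^j$,
\begin{align}
\frac{\sqrt{-g}}{a^3}V^0&=\frac{\nabla^2B-\Gamma^j{}_{j0}}N-\frac N{a^2}\Gamma^0{}_{jj}+\partial_jB\,\partial_j\big(\nabla^2\sigma-\dot\pi-\gamma\pi\big),\\
V^j&=\partial_j\big[-\dot B+\ddot\sigma+\dot\pi/a^2+\gamma(B-\dot\sigma+\pi/a^2)\big],
\end{align}
where
\begin{align}
\Gamma^0{}_{jj}&=(1-\dot\pi)\nabla^2\pi-\partial_j\pi\,\partial_j\nabla^2\sigma+\gamma\,\partial_j\pi\,\partial_j\pi,\\
\Gamma^j{}_{j0}&=\nabla^2\dot\sigma-\partial_j\dot\sigma\,\partial_j(\dot\pi+\gamma\pi)-\partial_i\partial_j\sigma\,\partial_i\partial_j\dot\sigma .
\end{align}
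For a mode with comoving wavenumber $k_c$, let $k=k_c/a$ and
\begin{equation}
b=k_c^2B,\qquad e=k_c^2\sigma,\qquad\hat b=b-\dot e+k^2\pi .
\end{equation}
Below, $\simeq$ denotes equality under $\int a^3dt$. The second-order part of $\sqrt{-g}\,V^0/a^3$ factorizes as $\hat b(A-\dot\pi-\gamma\pi-e)$. The terms of $\tfrac12V^\alpha\partial_\alpha\varphi$ that contain $u$ are
\begin{equation}
\tfrac12\big[-\dot u(b-\dot e-k^2\pi)+u(-\dot b+\ddot e+k^2\dot\pi+\gamma\hat b)\big]\simeq2Hu(b-\dot e-\theta\hat b).
\end{equation}
The extrinsic curvature contributes $-3\varphi H^2A^2+2\varphi HAb+u(3H^2A-2Hb)$.

Let $d_i$ be the fractional perturbation of the conserved coordinate density of fluid $i$, so that $\delta\rho=\sum_iW_id_i$. By the continuity equation its squared velocity is $(\dot d_i+b)^2/k^2$, and we write its kinetic term with a momentum $P_i$. The terms in $A\chi$ cancel because $F=-\varphi$. The quadratic action is then $\int a^3\mathcal L\,dt$, with
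\begin{align}\label{L2}
\mathcal L={}&-3\varphi H^2A^2+2\varphi HAb+6H^2uA-2Hu(\dot e+\theta\hat b)+\mu\hat b(A-\dot\pi-\gamma\pi-e)\nonumber\\
&+\tfrac12u\chi+\tfrac14F_Q\chi^2-(f_2'\chi+f_2A)\delta\rho+\sum_i\Big[P_i(\dot d_i+b)-\frac{k^2P_i^2}{2f_2W_i}-\tfrac12f_2W_ic_i^2d_i^2\Big].
\end{align}

\subsection{Evolving $F$}

Suppose $\mu\neq0$. We trade $\pi$ for $y=\mu\hat b$ and $u$ for $\Pi$, where
\begin{equation}
J=\frac{\dot y+(3H-\gamma)y}{k^2},\qquad\Pi=J-2Hu .
\end{equation}
Since $-y(\dot\pi+\gamma\pi)\simeq J(y/\mu+\dot e-b)$, both $b$ and $e$ become Lagrange multipliers. With $P=\sum_iP_i$, they impose
\begin{equation}
A=\frac{J-P}{2\varphi H},\qquad y=-\dot\Pi-3H\Pi .
\end{equation}
The whole gravitational sector is thus described by $\Pi$ and the auxiliary field $\chi$. The remaining terms with an explicit factor of $y$ are
\begin{equation}
y\Big(\zeta J+\frac\theta\mu\Pi-\frac P{2\varphi H}\Big),\qquad\zeta=\frac{1-\theta}\mu+\frac1{2\varphi H}.
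\end{equation}
The first two can be integrated by parts exactly:
\begin{equation}
\zeta yJ\simeq\frac12\big[(8\theta-1)H\zeta-\dot\zeta\big]\frac{y^2}{k^2},\qquad\frac\theta\mu\,y\Pi\simeq\frac{a^3}2\frac d{dt}\Big(\frac\theta{a^3\mu}\Big)\Pi^2 .
\end{equation}

We now take $k$ large, with $\partial_t=O(k)$, with $\Pi,\chi,d_i=O(1)$ and with $P_i=O(1/k)$. No term grows with $k$. At leading order $y=-\dot\Pi$ and $J=-\ddot\Pi/k^2$, and
\begin{equation}
-3\varphi H^2A^2+6H^2uA\simeq\frac{3J^2}{4\varphi}-\frac{3\dot\Pi^2}{2\varphi k^2}.
\end{equation}
Eliminating $P_i$ gives $f_2W_i\,[\dot d_i+\dot\Pi/(2\varphi H)]^2/(2k^2)$. Its cross term cancels against $-f_2A\,\delta\rho$. Its $\dot\Pi^2$ term cancels, by Eq.~\eqref{bg}, against the derivative of $1/(2\varphi H)$ contained in $\dot\zeta$. Up to inverse powers of $k$, we are left with
\begin{equation}\label{L0}
\mathcal L_0=\frac3{4\varphi}\Big(J^2+p_1\frac{\dot\Pi^2}{k^2}+p_0\Pi^2\Big)+\frac{(J-\Pi)\chi}{4H}+\frac{F_Q}4\chi^2-f_2'\chi\,\delta\rho+\frac{f_2}2\sum_iW_i\Big(\frac{\dot d_i^2}{k^2}-c_i^2d_i^2\Big),
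\end{equation}
where
\begin{align}
p_1&=\frac{8\theta-7}3+\frac{2\varphi}3\left[\frac{H(1-\theta)(8\theta-1)}\mu-\frac d{dt}\frac{1-\theta}\mu\right],\label{p1}\\
p_0&=\frac{2\varphi a^3}3\frac d{dt}\frac\theta{a^3\mu}.\label{p0}
\end{align}
For a wave with squared speed $x$ we have $J=x\Pi$. The determinant of Eq.~\eqref{L0} then gives the dispersion relation
\begin{equation}\label{disp}
\prod_j(x-c_j^2)\left\{\big(x^2+p_1x+p_0\big)\Big[\kappa-\sum_i\frac{\epsilon_i}{x-c_i^2}\Big]-(x-1)^2\right\}=0 .
\end{equation}
This is a polynomial with leading coefficient $\kappa-1\neq0$. It has one root for each fluid and two further roots.

Two consequences follow. First, with a single dust component, $x=0$ is a root only if $f_2'p_0=0$. In the gauge $\xi=t$ used in Ref.~\cite{AP}, nonminimally coupled dust therefore stays cold only if $a^3\dot F$ is constant. For $\theta=0$ it always stays cold.

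Second, there is a ghost. Make $J$ independent by adding $\psi(J+\ddot\Pi/k^2)\simeq\psi J-\dot\psi\dot\Pi/k^2$. The fields $J$ and $\chi$ are then algebraic, with Hessian determinant $(\kappa-1)/(16H^2)\neq0$, and can be eliminated. The kinetic terms of $\psi$ and $\Pi$ are $k^{-2}[-\dot\psi\dot\Pi+3p_1\dot\Pi^2/(4\varphi)]$, and their matrix has negative determinant. Hence \emph{a ghost-free solution has constant $F$}. This extends the ghost results of Refs.~\cite{Gomes,Shiravand} to fluids, to arbitrary $f_1$ and $f_2$, and to any $\xi(t)$.

\subsection{Constant $F$}

If $\mu\equiv0$, the multipliers $\hat b$ and $e$ in Eq.~\eqref{L2} impose $\theta u=0$ and $d(a^3Hu)/dt=0$. So $u$ does not propagate, and we may set $u=0$. The equation for $u$ then only determines $e$. The multiplier $b$ makes $A=O(1/k)$.

Since now $F_Q=2f_2'\,d\rho/dQ$, eliminating $\chi$ leaves the term $-\tfrac12(df_2/d\rho)\,\delta\rho^2$. This also holds when $f_2'=0$, where $\chi$ drops out. The squared speeds are therefore the eigenvalues of
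\begin{equation}\label{Cij}
c_i^2\delta_{ij}+\frac{d\ln f_2}{d\rho}\sqrt{W_iW_j},\qquad f_2=3\varphi\frac{dH^2}{d\rho}.
\end{equation}

\section{Data and Methodology}\label{data}

Our reference is the flat $\Lambda$CDM fit of Ref.~\cite{AP} to the CMB, DESI, cosmic chronometers and Pantheon+. It has $\bar H_0=68.43$, $\bar\Omega_{m0}=0.301$ and $\omega_b=0.02256$, where $\omega_j=\Omega_{j0}(H_0/100)^2$ and a bar marks reference values. We compare three sets of observables with it.
\begin{itemize}
\item \textbf{BAO:} the ratios $D_M/r_d$, $D_H/r_d$ and $D_V/r_d$. Here $D_H=1/H$, $D_M=\int_0^zdz'/H$, $D_V=(zD_HD_M^2)^{1/3}$ and $r_d=r_s(z_d)$, with $r_s(z)=\int_z^\infty c_s\,dz'/H$.
\item \textbf{Supernovae:} the uncalibrated distances $H_0D_M(z)$.
\item \textbf{CMB:} the distance priors \cite{CHW} $R=\sqrt{\Omega_{m0}}H_0D_M(z_*)$, $l_A=\pi D_M(z_*)/r_s(z_*)$ and $\omega_b$.
\end{itemize}
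Microphysics is taken to be standard and neutrinos massless. The photon--baryon sound speed $c_s$ has its usual form, and the redshifts $z_*$ and $z_d$ are held fixed.

Reference~\cite{AP} also uses a fourth prior, on the dark matter density. Since $R/l_A\propto\sqrt{\omega_m}\,r_s(z_*)$, that prior fixes $r_s(z_*)$ in Mpc whatever the theory. No model that shortens the sound horizon can satisfy it, ours included, so we omit it. We make no statement about cosmic chronometers, which respond directly to a change of $H_0$.

For any solution we denote by $H_\Lambda$ the $\Lambda$CDM rate with the same $H_0$ and the same densities,
\begin{equation}
3H_\Lambda^2=3H_0^2+\rho-\rho_0 .
\end{equation}

\section{Results and Comparison}\label{results}

\subsection{Gradient-stable realization of an expansion history}

\textbf{Result 1.} \emph{Let a history satisfy, on $[t_B,t_0]$,}
\begin{equation}\label{cond}
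q>-1,\qquad s<\tfrac12,\qquad\sqrt{1-2s}+2|s|\sqrt{1+q}<\sqrt3 .
\end{equation}
\emph{Choose}
\begin{equation}\label{choice}
\xi(t)=\int_{t_0}^ta\,dt',\qquad\varphi=e^{C\xi},
\end{equation}
\emph{and define $f_1$ and $f_2$ by Eq.~\eqref{rec}. For every sufficiently small $C\neq0$, the history is an exact solution, it is gradient-stable, and each dust component has a mode of exactly zero speed.}

For example, $|s|\le0.19$ and $-1<q\le1$ suffice.

\emph{Proof.} Equation~\eqref{choice} gives $\gamma=H$, so $\theta=0$ and $p_0=0$. It also gives $\mu=Ca\varphi/2$, so $\dot\mu/\mu=H+2\mu/\varphi$. Equation~\eqref{p1} then yields $p_1=-7/3+4/3=-1$, and Eq.~\eqref{disp} factorizes:
\begin{equation}
(x-1)\,\Phi(x)\prod_j(x-c_j^2)=0,\qquad\Phi(x)=(1-\kappa)x-1+\sum_i\frac{\epsilon_i\,x}{x-c_i^2}.
\end{equation}
The function $\Phi$ has no pole at $x=0$, so each dust component contributes a zero root.

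As $C\to0$, we have $\delta\to0$ and $s_2\to s$ uniformly on the compact interval. For small $C$, Eqs.~\eqref{ke} and \eqref{cond} therefore give $f_2>0$, $\kappa<1$ and $\sqrt{(1-\kappa)/3}+\sqrt\epsilon<1$. For $x>1/3$,
\begin{equation}
\Phi(x)\le(1-\kappa)x-1+\frac{\epsilon x}{x-1/3}.
\end{equation}
The infimum of the right-hand side is $[\sqrt{(1-\kappa)/3}+\sqrt\epsilon\,]^2-1<0$. Thus $\Phi(x_1)<0$ for some $x_1>1/3$.

If $\Phi$ has no poles, it is linear and its root exceeds $x_1$. Otherwise it has $r\ge1$ distinct poles in $(0,1/3]$, all with positive residues, and its numerator has degree $r+1$. There is a zero between each pair of consecutive poles, one between the last pole and $x_1$, and one beyond $x_1$. This accounts for all $r+1$ zeros, and they are positive. The remaining roots are $1$ or some of the $c_j^2$. \hfill$\square$

\subsection{A model with $H_0=73.5$}

Let $\lambda^2=1+\eta$ with $0\le\eta\le0.2$. We keep the reference densities of baryons and radiation, and increase the dark matter so that $\rho_m=\lambda^2\bar\rho_m$. The history is
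\begin{equation}\label{model}
3H^2=\rho_m+(1+\eta\Theta)\rho_r+\lambda^2\bar\rho_\Lambda .
\end{equation}
Here $\Theta$ is a smooth nonincreasing function of $\ln(1+z)$. It equals $1$ below $1+z_1=3\times10^6$ and $0$ above $1+z_2=3\times10^7$. In this subsection primes denote $d/d\ln(1+z)$. Because $\ln10>2$, we can choose $|\Theta'|\le1$ and $|\Theta''|\le1$.

\textbf{Result 2.} \emph{The history \eqref{model} has $H_0=\lambda\bar H_0$ and satisfies Eq.~\eqref{cond}. It has standard nucleosynthesis, and $\varphi=1$ and $|f_2-1|<10^{-4}$ today for small $C$. All observables of Sec.~\ref{data} equal their reference values to better than $10^{-4}$.}

The value $\eta=0.154$ gives $H_0=73.5$, and the whole range extends beyond $74.9$.

\emph{Proof.} For $z\le z_1$ we have $H=\lambda\bar H$ exactly, with $\Omega_{m0}$, $\omega_b$ and $c_s(z)$ unchanged. Hence $H_0D_M$, $H_0D_H$ and $R$ are exactly invariant. For $z>z_1$ we have $\bar H\le H\le\lambda\bar H$. At $z_*$ and $z_d$ this gives
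\begin{equation}
0\le\lambda r_s-\bar r_s\le(\lambda-1)\,\bar r_s(z_1).
\end{equation}
Now $\bar r_s(z_1)<0.1$ Mpc, $\bar r_s(z_*)>140$ Mpc and $\lambda-1<0.1$. So $l_A$ and the BAO ratios change by less than $10^{-4}$. Above $z_2$, that is, for temperatures above $7$ keV, the Friedmann equation and the baryon density are standard.

To check Eq.~\eqref{cond}, put $\Omega=4\rho_r/(3\rho_m+4\rho_r)$. Then
\begin{equation}
m=1+\eta\,\Omega\,(\Theta+\tfrac14\Theta'),\qquad s=\frac{m'}{2(1+q)m},\qquad\Omega'=\Omega(1-\Omega),
\end{equation}
and $q\le1$ everywhere. There are three ranges.
\begin{itemize}
\item For $z\le z_1$, we have $m\ge1$, $0\le m'\le\eta/4$ and $2(1+q)\ge3\Omega_{m0}>0.9$. Hence $0\le s<0.06$.
\item For $z_1\le z\le z_2$, we have $1-\Omega<0.002$. This gives $m\ge0.95$, $|m'|<0.26$ and $2(1+q)>3.1$. Hence $|s|<0.09$.
\item For $z\ge z_2$, $s=0$.
\end{itemize}
Finally, $m-1=\eta\Omega<7\times10^{-5}$ today, and $f_2\to m$ as $C\to0$. \hfill$\square$

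The conventions of Sec.~\ref{data} leave out two small effects. One is the response of $z_*$ and $z_d$, which is at the per-mille level. The other is a relative shift of the acoustic speed of order $\epsilon$, which is below $6\times10^{-4}$ for $z_d<z<z_1$. Their effect on $l_A$ can be offset by a small change of $\eta$ in Eq.~\eqref{model} at fixed $\lambda$, since $r_s$ is monotonic in $\eta$ and Eq.~\eqref{cond} holds with a wide margin.

\subsection{Minimal coupling and ghost-free models}

\textbf{Result 3.} \emph{Consider a gradient-stable solution, with any $\xi(t)$, whose expansion at nucleosynthesis is not faster than standard, $H(t_B)\le H_\Lambda(t_B)$. Suppose that either}
\begin{itemize}
\item[(a)] \emph{the coupling is minimal, $f_2\equiv1$, and $\varphi=1$ today, or}
\item[(b)] \emph{the solution is ghost-free, with $f_1$ and $f_2$ arbitrary.}
\end{itemize}
\emph{Then $H\le H_\Lambda$ on $[t_B,t_0]$. If $R$, $l_A$ and $\omega_b$ take their reference values, it follows that $r_d\ge\bar r_d$. At the reference value of $H_0r_d$ this means $H_0\le\bar H_0$, and $\Lambda$CDM attains the bound.}

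In the statement about $r_d$ we neglect the vacuum energy before $z_d$ and the part of $r_s$ accumulated before $t_B$. Both are relative corrections below $10^{-5}$.

\emph{Proof of (a).} Here $\epsilon_i=0$, and Eqs.~\eqref{rec} and \eqref{ke} give $\kappa=-\delta=2\mu H/(\varphi|\dot H|)<1$. Wherever $\mu\neq0$, the two extra modes are the zeros of
\begin{equation}
\kappa(x^2+p_1x+p_0)-(x-1)^2 .
\end{equation}
This polynomial tends to $-\infty$ as $x\to-\infty$ and has no negative zero. It is therefore negative at $x=-1$, so $\kappa(1-p_1+p_0)<4$. In this combination $\dot\theta$ cancels:
\begin{equation}
1-p_1+p_0=\frac{10-8\theta}3+\frac{2\varphi}{3\mu}\Big[H(8\theta^2-12\theta+1)-\frac{\dot\mu}\mu\Big].
\end{equation}
The inequality becomes
\begin{equation}
\frac{\dot\mu}\mu>\frac\mu\varphi(5-4\theta)+H(8\theta^2-12\theta+1)-\frac{3|\dot H|}H .
\end{equation}
Minimizing the right-hand side over $\theta$ removes the connection altogether:
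\begin{equation}\label{mono}
\frac{d\ln|\mu|}{dt}>-\frac72H-\frac{3|\dot H|}H+\frac{2\mu}\varphi-\frac{\mu^2}{2\varphi^2H}.
\end{equation}
The right-hand side is bounded on $[t_B,t_0]$. Once $\mu$ is nonzero, it can therefore never return to zero, and $\varphi$ is monotonic.

Equation~\eqref{bg} integrates to
\begin{equation}
3\varphi^2H^2=3H_0^2+\int_{\rho_0}^\rho\varphi\,d\rho' .
\end{equation}
If $\varphi$ is nondecreasing in $\rho$, then $\varphi\ge1$ and the right-hand side is at most $3\varphi H_\Lambda^2$. This gives $H\le H_\Lambda$. Otherwise $\varphi$ is nonincreasing in $\rho$ with $\varphi(t_B)<1$. The same estimate reversed gives $H^2\ge H_\Lambda^2/\varphi>H_\Lambda^2$ at $t_B$, which is excluded.

\emph{Proof of (b).} By Sec.~\ref{pert}, $F$ is constant and the matrix \eqref{Cij} is positive semidefinite. Its diagonal entry for dust gives $df_2/d\rho\ge0$. So $H^2$ is a convex function of $\rho$, a link between dust sound speed and expansion that is familiar from unified dark fluids \cite{Sandvik}. The function $H_\Lambda^2$ is affine in $\rho$, and $H^2\le H_\Lambda^2$ at both ends of the interval. The inequality therefore holds throughout. The second term of Eq.~\eqref{Cij} can only raise the ordered eigenvalues, so a change of the acoustic speed cannot shorten $r_s$ either.

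\emph{The sound horizon.} In both cases $r_s\ge r_s^\Lambda(\omega_m)$, the $\Lambda$CDM value for the same densities. The priors fix $\sqrt{\omega_m}\,r_s(z_*)$ at its reference value. The function $\sqrt{\omega_m}\,r_s^\Lambda$ is strictly increasing in $\omega_m$, because
\begin{equation}
H_\Lambda^2/\omega_m\propto(1+z)^3+(\omega_r/\omega_m)(1+z)^4
\end{equation}
is strictly decreasing in it. Hence $\omega_m\le\bar\omega_m$. Since $r_d^\Lambda$ decreases with $\omega_m$, we conclude that $r_d\ge r_d^\Lambda(\omega_m)\ge\bar r_d$. \hfill$\square$

The history \eqref{model} meets the nucleosynthesis condition of Result 3 and has $r_d\simeq\bar r_d/\lambda$. Its realization thus requires both the nonminimal coupling and the ghost.

\subsection{The quadratic model}

The fit of Ref.~\cite{AP} contains a free barotropic index and accelerates at all the redshifts shown. With ordinary dust and radiation, its Lagrangian cannot replace the model above. For $f_1=-Q+\alpha Q^2$ and $f_2=1+\beta Q$, Eq.~\eqref{bg} gives
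\begin{equation}
U\equiv\frac{3H^2}\rho=\frac{1-\beta Q}{1-3\alpha Q},\qquad F=\frac{-1+2\alpha Q+\alpha\beta Q^2}{1-\beta Q}.
\end{equation}
The function $F$ is constant only for $\alpha=\beta=0$, so every other choice has a ghost.

The background fails as well. Take a solution with $U>1$ today and with $H$ unbounded in the past, as a finite sound horizon requires. Then $\alpha\ne0$. Writing $g=\beta/(3\alpha)$ and $Q_*=1/(3\alpha)$,
\begin{equation}
U=g+\frac{(g-1)Q_*}{Q-Q_*}.
\end{equation}
The density would vanish at $Q_*$, so $Q>Q_*$, and then $U>1$ forces $g>1$.

DESI DR2 \cite{DESI} gives $D_H/r_d=19.455\pm0.330$ at $z_a=0.706$ and $8.632\pm0.101$ at $z_b=2.33$. It also gives $D_V/r_d=7.942\pm0.075$ at $z_c=0.295$. From these we form
\begin{equation}
\mathcal X=\frac{D_H^2(z_b)(1+z_b)^3}{D_H^2(z_a)(1+z_a)^3}=1.464\pm0.060,\qquad\mathcal Y=\frac{D_V^2(z_c)}{z_c^2D_H^2(z_a)}=1.915\pm0.074 .
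\end{equation}
We have $U_a/U_b\ge\mathcal X>1$, which requires $Q_*>0$ and hence $U_b>g$. Also, $Q>Q_*$ at all redshifts implies $Q_a/Q_*\ge\mathcal Y$. Therefore $\mathcal X\le U_a/g\le1+(1-1/g)/(\mathcal Y-1)$, that is,
\begin{equation}
1-\frac1g\ge(\mathcal X-1)(\mathcal Y-1).
\end{equation}
The central values give $g>1.7$. Lowering both $\mathcal X$ and $\mathcal Y$ by $3\sigma$ still gives $g>1.24$. But $g$ is the factor multiplying Newton's constant at nucleosynthesis, which is $0.99^{+0.06}_{-0.05}$ at $2\sigma$ \cite{Alvey}. No choice of $\alpha$ and $\beta$ satisfies both constraints.

\section{Conclusion}\label{conc}

We have determined how far nonminimal $f(Q)$ gravity on the $Q=6H^2$ branch can move the Hubble constant. The partial alleviation reported in Ref.~\cite{AP} can be made complete within the same class of actions. The explicit model of Eqs.~\eqref{rec}, \eqref{choice} and \eqref{model} reaches $H_0=73.5$ with the BAO, supernova and CMB distance observables of $\Lambda$CDM. It has standard nucleosynthesis, luminal gravitational waves, cold dark matter and no gradient instability.

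Under the same nucleosynthesis condition, minimal $f(Q)$ gravity cannot shorten the sound horizon, because gradient stability makes its Planck mass monotonic for every time function in the connection. No ghost-free choice of $f_1$ and $f_2$ can shorten it either.

We do not claim a fully viable cosmology. The model has a ghost, which Result 3 shows to be unavoidable, and one of its extra modes is slightly superluminal in some epochs. The strong-coupling concern of Ref.~\cite{Gomes} remains. The coupling functions are reconstructed from the history, and the time function $\xi(t)$ is chosen rather than selected by the dynamics. Rescaling $H$ without rescaling the Thomson rate also changes the CMB damping tail \cite{ZZ,CGK}, which the distance priors do not test. Histories designed to preserve the damping scale \cite{Pedrotti} can be checked directly against Eq.~\eqref{cond}, and Eq.~\eqref{L2} provides the starting point for computing their spectra.

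\begin{thebibliography}{99}
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. \textbf{641}, A6 (2020).
\bibitem{DESI} DESI Collaboration, Phys. Rev. D \textbf{112}, 083515 (2025), arXiv:2503.14738.
\bibitem{Riess} A. G. Riess et al., Astrophys. J. Lett. \textbf{934}, L7 (2022).
\bibitem{H0DN} S. Casertano et al. (H0DN Collaboration), arXiv:2510.23823.
\bibitem{Knox} L. Knox and M. Millea, Phys. Rev. D \textbf{101}, 043533 (2020).
\bibitem{Pedrotti} D. Pedrotti, arXiv:2604.25813.
\bibitem{BHK} J. Beltr\'an Jim\'enez, L. Heisenberg and T. Koivisto, Phys. Rev. D \textbf{98}, 044048 (2018).
\bibitem{Harko} T. Harko, T. S. Koivisto, F. S. N. Lobo, G. J. Olmo and D. Rubiera-Garcia, Phys. Rev. D \textbf{98}, 084043 (2018).
\bibitem{AP} S. Arora and M. Patel, arXiv:2511.06332.
\bibitem{Mazumdar} R. Mazumdar, K. Malakar and K. Bhuyan, arXiv:2604.23793.
\bibitem{Mandal} R. Mandal, A. Kotal, V. K. Sharma and U. Debnath, arXiv:2609.10591.
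\bibitem{BHKP} J. Beltr\'an Jim\'enez, L. Heisenberg, T. S. Koivisto and S. Pekar, Phys. Rev. D \textbf{101}, 103507 (2020).
\bibitem{Gomes} D. Aguiar Gomes, J. Beltr\'an Jim\'enez, A. Jim\'enez Cano and T. S. Koivisto, Phys. Rev. Lett. \textbf{132}, 141401 (2024).
\bibitem{BJK} J. Beltr\'an Jim\'enez, A. Jim\'enez Cano and T. S. Koivisto, arXiv:2606.30036.
\bibitem{Shiravand} M. Shiravand, S. Fakhry, J. T. Firouzjaee and A. Tizfahm, arXiv:2511.09031.
\bibitem{ZZ} O. Zahn and M. Zaldarriaga, Phys. Rev. D \textbf{67}, 063002 (2003).
\bibitem{CGK} F.-Y. Cyr-Racine, F. Ge and L. Knox, Phys. Rev. Lett. \textbf{128}, 201301 (2022).
\bibitem{Brown} J. D. Brown, Class. Quantum Grav. \textbf{10}, 1579 (1993).
\bibitem{CHW} L. Chen, Q.-G. Huang and K. Wang, JCAP \textbf{02} (2019) 028.
\bibitem{Sandvik} H. Sandvik, M. Tegmark, M. Zaldarriaga and I. Waga, Phys. Rev. D \textbf{69}, 123524 (2004).
\bibitem{Alvey} J. Alvey, N. Sabti, M. Escudero and M. Fairbairn, Eur. Phys. J. C \textbf{80}, 148 (2020).
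\end{thebibliography}

\end{document}
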